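\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Prob}{\mathbb P}
\newcommand{\M}{\mathsf M}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}

\title{A Short Proof of Barrier Log-Concavity for Large Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Levit's theorem that the
independence sequence of a sufficiently large forest is strictly
log-concave at each of its ascents. The original proof combines a martingale
normal approximation at small activity with the fixed-density theorem of
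Fang, Lu, Nevo, Yao, and Zheng. We use neither. Differentiating the tree
recursion three times bounds the third cumulant of the size of a hard-core
independent set, uniformly for activities in $(0,7]$, and Taylor's formula
then gives the normal limit. An induction on leaves shows that the mean size
at activity $7$ is at least $\alpha\log2$. The strictly log-concave prefix
therefore reaches $\alpha\log2$, slightly beyond the earlier endpoint
$17\alpha/25$.
\end{abstract}

\medskip
\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 05C31; Secondary 05C05, 05C69, 60F05.

\smallskip
\noindent\textbf{Keywords.} Independence polynomial; forest; barrier
log-concavity; hard-core model; third cumulant.

\section{Introduction and main results}\label{sec:intro}
Let $F$ be a finite forest with independence number $\alpha=\alpha(F)$, and
denote by $i_k=i_k(F)$ the number of its independent $k$-sets. Put
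\[
 I(F;x)=\sum_{k=0}^{\alpha}i_kx^k,\qquad
 \Delta_k(F)=i_k^2-i_{k-1}i_{k+1}.
\]
The open and closed neighborhoods of a vertex set $A$ are $N(A)$ and $N[A]$.
Logarithms are natural.

An index $k$ is an \emph{ascent} of a positive sequence $a_0,\ldots,a_m$ if
$a_{k+1}>a_k$. Following Levit \cite{Levit}, call the sequence
\emph{strictly barrier log-concave} if $a_k^2>a_{k-1}a_{k+1}$ at every ascent
$k\ge1$. Our purpose is a simpler proof of his main result
\cite[Theorem~1.1]{Levit}.

\begin{theorem}[Levit's barrier theorem]\label{thm:barrier}
There is an absolute integer $N$ with the following property. If $F$ is a
forest with at least $N$ vertices, then
\[
 i_{k+1}>i_k\quad\Longrightarrow\quad i_k^2>i_{k-1}i_{k+1}
 \qquad(1\le k<\alpha).
\]
For the same forests and every $0<t\le1$, the coefficients of $I(F;tx)$ form
a strictly barrier log-concave and unimodal sequence.
\end{theorem}

Whether the independence sequence of a forest is unimodal was asked by
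Alavi, Malde, Schwenk, and Erd\H{o}s \cite{AMSE}. Fang, Lu, Nevo, Yao, and
Zheng \cite{FLNYZ} proved this for large forests. Computer-assisted proofs
for all orders have been presented by Zhang and Li and then by Li, Vallier,
and Zhang; see \cite{LVZ}. Those results do not give the barrier inequality.
Log-concavity at every index fails for infinitely many trees \cite{KL}.

\subsection{A longer log-concave prefix}
As in \cite{Levit}, the barrier theorem is deduced from a statement about an
initial segment of the sequence.

\begin{theorem}[Prefix through $\alpha\log2$]\label{thm:prefix}
There is an absolute integer $N$ such that $\Delta_k(F)>0$ whenever $F$ is a
forest with at least $N$ vertices and $1\le k\le\alpha(F)\log2$.
\end{theorem}

Since $\log2=0.693\ldots>17/25$, this contains \cite[Theorem~1.3]{Levit} and
\cite[Theorem~1.2]{FLNYZ}.

\paragraph{Proof architecture.}
Section~\ref{sec:hardcore} bounds the mean and the characteristic function
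of the size of a hard-core independent set. Section~\ref{sec:curvature}
bounds its variance and third cumulant, and obtains log-concavity at the
mean. Section~\ref{sec:completion} deduces both theorems. Beyond elementary
analysis, the only result quoted in the proofs is the continuity theorem for
moment generating functions.

\subsection{Relation to earlier methods}
The proof in \cite{Levit} depends on two separate normal approximations. For
activities at most one, it uses a martingale representation, a moment bound
for the predictable variance, and a stopping argument
\cite[Section~3]{Levit}. For ranks $k\ge|V(F)|/5$, it quotes
\cite[Theorem~1.2]{FLNYZ}. That theorem rests on pointwise root estimates, a
random centroid decomposition, and the Berry--Esseen inequality
\cite[Sections~4--5]{FLNYZ}. Here both approximations are replaced by the
deterministic Lemmas~\ref{lem:operator} and~\ref{lem:cumulant}.

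Much of the framework is inherited. The damping estimate in
Lemma~\ref{lem:damping} is a variant of \cite[Lemma~6.1]{FLNYZ}, with the
dependence on the activity retained as in \cite[Lemma~2.3]{Levit}. The
Fourier inversion of a second difference is that of
\cite[Proposition~6.2]{FLNYZ}; the passage from central to local limits has
earlier sources \cite{Bender,DT,JPSS}. The tree recursion is standard
\cite{Weitz}. Its first two derivatives, and a tangent-line estimate like the
one below, appear in \cite[Section~4]{FLNYZ}. The operator $\M$, the idea of
bounding it in weighted norms, and the vacancy probabilities $w_v$ are taken
from \cite[Section~3]{Levit}. Comparing the mean with the logarithm of the
partition function is an idea of \cite[Section~7]{FLNYZ}. Deriving a normal
limit from real derivatives of that logarithm is customary in statistical
mechanics; see, for example, \cite[Section~2.3]{GGHP}.

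Three observations shorten the argument. First, with the weights $q_v$ in
place of Levit's $q_v(1-q_v)$, Cauchy--Schwarz makes $\M$ an $\ell^2$
contraction at every activity below $e^2$. Second, a normal limit needs only
a third cumulant of smaller order than the cube of the standard deviation,
and this requires no contraction in any other norm. Third, deleting a leaf
gives a mean bound that reaches every ascent already at activity $7<e^2$,
whereas \cite{FLNYZ} goes up to activity $12$.

\section{Elementary hard-core estimates}\label{sec:hardcore}
Let $F$ have $n$ vertices, and write $Z_F(\lambda)=I(F;\lambda)$. The
hard-core model at activity $\lambda>0$ selects an independent set $S$ with
probability $\lambda^{|S|}/Z_F(\lambda)$. Set
\[
 X=|S|,\quad p_j=\Prob(X=j)=\frac{i_j\lambda^j}{Z_F(\lambda)},\quad
 \eta=\eta_F(\lambda)=\E X,\quad \sigma^2=\Var X,\quad \nu=n\lambda.
\]

\subsection{The range of the mean}
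\begin{lemma}[Mean bounds]\label{lem:mean}
Every forest satisfies $\eta_F(\lambda)\le n\lambda$ and
$\eta_F(7)\ge\alpha(F)\log2$.
\end{lemma}
\begin{proof}
The first bound holds because
$\Prob(v\in S)=\lambda Z_{F-N[v]}(\lambda)/Z_F(\lambda)\le\lambda$.

For the second, fix $\lambda=7$ and put $\Phi(F)=Z_Fe^{-3\eta_F}$. We show by
induction on $n$ that $\Phi(F)\le1$. This suffices, since the subsets of a
maximum independent set give $Z_F\ge8^{\alpha}$. From $20<e^3<(3/2)^8$ we get
\[
 8e^{-21/8}<\frac{12}{20},\qquad 7e^{-3}<\frac7{20}.
\]
The forest with no vertices has $\Phi=1$. If $u$ is an isolated vertex, then
$\Phi(F)=8e^{-21/8}\Phi(F-u)\le1$. Otherwise, let $u$ be a leaf with neighbor
$v$. The independent sets avoiding $v$, and those containing $v$, have total
weights and conditional mean sizes
\[
 Z_0=8Z_{F-u-v},\quad \eta_0=\tfrac78+\eta_{F-u-v},\qquad
 Z_1=7Z_{F-N[v]},\quad \eta_1=1+\eta_{F-N[v]}.
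\]
We have $Z_F=Z_0+Z_1$ and $\eta_F=(Z_0\eta_0+Z_1\eta_1)/Z_F$. Convexity of
the exponential gives
\[
 \Phi(F)\le Z_0e^{-3\eta_0}+Z_1e^{-3\eta_1}
 =8e^{-21/8}\,\Phi(F-u-v)+7e^{-3}\,\Phi(F-N[v])<1.\qedhere
\]
\end{proof}

\subsection{Fourier damping}
\begin{lemma}[Damping and lower variance bound]\label{lem:damping}
Let $c=2^{-17}$. For every forest and $0<\lambda\le7$,
\[
 |\E e^{\ii\theta X}|\le e^{-c\nu\theta^2}\quad(|\theta|\le\pi),
 \qquad \sigma^2\ge2c\nu.
\]
\end{lemma}
\begin{proof}
The degrees sum to at most $2n$, so at least $n/3$ vertices have degree at
most two. Since $F$ is bipartite, there is an independent set $L$ consisting
of at least $n/6$ of them. Put $\delta=\theta^2/40<1$. Using $1+\lambda\le8$
and $\sin^2(\theta/2)\ge\theta^2/\pi^2$, we obtain
\[
 |1+\lambda e^{\ii\theta}|
 =\sqrt{(1+\lambda)^2-4\lambda\sin^2(\theta/2)}
 \le1+\lambda-\frac{2\lambda\sin^2(\theta/2)}{1+\lambda}
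 \le1+(1-\delta)\lambda.
\]
Group the independent sets according to their part $J$ outside $L$. Then
\[
 |Z_F(\lambda e^{\ii\theta})|
 =\Bigl|\sum_J(\lambda e^{\ii\theta})^{|J|}
        (1+\lambda e^{\ii\theta})^{|L\setminus N(J)|}\Bigr|
 \le\sum_J\lambda^{|J|}\bigl(1+(1-\delta)\lambda\bigr)^{|L\setminus N(J)|}.
\]
The last sum is the partition function with activity $(1-\delta)\lambda$ on
$L$ and $\lambda$ elsewhere.

Lower the activities on $L$ from $\lambda$ to $(1-\delta)\lambda$ one vertex
at a time. The step at $v$ multiplies the partition function by
$1-\delta\lambda Z_{F-N[v]}/Z_F$, with both $Z$'s evaluated at the activities
just before that step. All these activities are at most $7$, and
$|N[v]|\le3$. Splitting each independent set into its parts inside and
outside $N[v]$ therefore gives $Z_F\le8^3Z_{F-N[v]}$. Hence
\[
 |\E e^{\ii\theta X}|=\frac{|Z_F(\lambda e^{\ii\theta})|}{Z_F(\lambda)}
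 \le\Bigl(1-\frac{\delta\lambda}{512}\Bigr)^{n/6}\le e^{-c\nu\theta^2}.
\]
The variance bound follows on letting $\theta\to0$, because
$|\E e^{\ii\theta X}|^2=1-\sigma^2\theta^2+o(\theta^2)$.
\end{proof}

\section{Coefficient curvature from the third cumulant}\label{sec:curvature}
\begin{theorem}[Central curvature through activity seven]\label{thm:curvature}
Consider any sequence of forests and activities $0<\lambda\le7$ along which
$\nu\to\infty$ and the mean $\eta=k$ is an integer. Then
\[
 \sigma^3(2p_k-p_{k-1}-p_{k+1})\longrightarrow\frac1{\sqrt{2\pi}}.
\]
In particular, $\Delta_k(F)>0$ for all but finitely many terms of the
sequence.
\end{theorem}

Put $s=\log\lambda$ and $\psi(s)=\log Z_F(e^s)$. Primes denote derivatives in
$s$, so that $\psi'=\eta$ and $\psi''=\sigma^2$. We need estimates slightly
beyond activity $7$. As $e^2>7$, we can fix an absolute constant $0<\rho<1$
for which
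\[
 \Lambda:=\rho^2e^{1+\rho^2}\in(7,e^2),\qquad\text{and we set}\qquad
 K=\frac1{1-\rho}.
\]

Root each component of $F$, and write $u\prec v$ when $u$ is a child of $v$.
Let $T_v$ be the subtree formed by $v$ and its descendants, and put
$\ell_v=\log(Z_{T_v}/Z_{T_v-v})$. We have
\[
 Z_{T_v-v}=\prod_{u\prec v}Z_{T_u},\qquad
 Z_{T_v}=\prod_{u\prec v}Z_{T_u}+\lambda\prod_{u\prec v}Z_{T_u-u}.
\]
The first identity makes $\sum_v\ell_v$ telescope, and the second gives the
tree recursion. Thus
\begin{equation}\label{eq:recursion}
 \psi=\sum_v\ell_v,\qquad \ell_v=\log(1+e^{x_v}),\qquad
 \text{where}\quad x_v=s-\sum_{u\prec v}\ell_u.
\end{equation}
Let $q_v=e^{x_v}/(1+e^{x_v})\in(0,1)$. For $z\in\mathbb R^{V(F)}$, define
\[
 (\M z)_v=\sum_{u\prec v}q_uz_u,\qquad
 \|z\|_p=\Bigl(\sum_vq_v|z_v|^p\Bigr)^{1/p}.
\]
Products and powers of vectors are taken coordinatewise. Since
$q_v\le e^{x_v}\le\lambda$, the all-ones vector satisfies
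$\|\one\|_p\le\nu^{1/p}$.

\begin{lemma}[Operator bounds]\label{lem:operator}
For $0<\lambda\le\Lambda$ and every vector $z$,
\begin{align}
 \|\M z\|_2&\le\rho\|z\|_2,\label{eq:two}\\
 \|\M z\|_4&\le2\min\{\|z\|_2,\|z\|_4\},\label{eq:four}\\
 \Bigl|\sum_vq_vz_v\Bigr|&\le\|z+\M z\|_1.\label{eq:one}
\end{align}
\end{lemma}
\begin{proof}
Put $y_v=\sum_{u\prec v}q_u$. Since $\ell_u=-\log(1-q_u)\ge q_u$, the
recursion gives $e^{x_v}\le\Lambda e^{-y_v}$, so
\[
 q_v\le\frac{\Lambda}{\Lambda+e^{y_v}}\le e^{2-y_v}.
\]
The tangent-line bound $e^y\ge e^{1+\rho^2}(y-\rho^2)$ rearranges to
$\Lambda y\le\rho^2(\Lambda+e^y)$. Also, $y^je^{-y}\le(j/e)^j$ for $y\ge0$.
Therefore
\[
 q_vy_v\le\rho^2,\qquad q_vy_v^2\le4,\qquad q_vy_v^3\le27/e<16.
\]
H\"older's inequality gives
$|(\M z)_v|^p\le y_v^{p-1}\sum_{u\prec v}q_u|z_u|^p$. Apply it with $p=2$ and
$p=4$. Because each vertex has at most one parent, we find
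\begin{align*}
 \|\M z\|_2^2&\le\sum_vq_vy_v\sum_{u\prec v}q_uz_u^2\le\rho^2\|z\|_2^2,\\
 \|\M z\|_4^4&\le\sum_vq_vy_v^2\Bigl(\sum_{u\prec v}q_uz_u^2\Bigr)^2
              \le4\|z\|_2^4,\\
 \|\M z\|_4^4&\le\sum_vq_vy_v^3\sum_{u\prec v}q_uz_u^4\le16\|z\|_4^4.
\end{align*}
This proves \eqref{eq:two} and \eqref{eq:four}.

For \eqref{eq:one}, set $w_v=1$ at each root and $w_u=1-q_vw_v$ for
$u\prec v$. Every $w_v$ lies in $[0,1]$, and comparing the coefficients of
each $z_u$ shows that
\[
 \sum_vq_vz_v=\sum_vw_vq_v(z+\M z)_v.\qedhere
\]
\end{proof}

\begin{lemma}[Variance and third cumulant]\label{lem:cumulant}
There is a function $\varepsilon$, with $\varepsilon(\nu)\to0$ as
$\nu\to\infty$, such that every nonempty forest and every
$0<\lambda\le\Lambda$ satisfy
\[
 \sigma^2\le K^2\nu,\qquad |\psi'''|\le\varepsilon(\nu)\,\nu^{3/2}.
\]
\end{lemma}
\begin{proof}
Define vectors $d,g,h$ by $\ell'=qd$, $\ell''=qg$, and $\ell'''=qh$.
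Differentiating $\ell=\log(1+e^x)$, with $q'=q(1-q)x'$, gives
\[
 d=x',\qquad g=x''+(1-q)d^2,\qquad
 h=x'''+(1-q)\bigl((1-2q)d^3+3d\,x''\bigr).
\]
The definition of $x$ in \eqref{eq:recursion} gives $x'=\one-\M d$,
$x''=-\M g$, and $x'''=-\M h$. Hence
\begin{equation}\label{eq:system}
 d+\M d=\one,\qquad g+\M g=(1-q)d^2,\qquad
 h+\M h=(1-q)\,d\,\bigl((1-2q)d^2-3\M g\bigr).
\end{equation}
By \eqref{eq:two}, every vector satisfies $\|z\|_2\le K\|z+\M z\|_2$. The
first two equations therefore yield
\[
 \|d\|_2\le K\sqrt\nu,\qquad \|g\|_2\le K\|d^2\|_2=K\|d\|_4^2.
\]
Now $\psi''=\sum_vq_vg_v$ and $\psi'''=\sum_vq_vh_v$. Using \eqref{eq:one},
\eqref{eq:system}, and Cauchy--Schwarz, we get
\[
 \sigma^2\le\|d\|_2^2\le K^2\nu,\qquad
 |\psi'''|\le\|d\|_2\bigl(\|d^2\|_2+3\|\M g\|_2\bigr)
          \le4K^2\sqrt\nu\,\|d\|_4^2.
\]

It remains to show that $\|d\|_4=o(\sqrt\nu)$ uniformly. For any integer
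$m\ge0$, iteration of $d=\one-\M d$ gives
\[
 d=\sum_{j=0}^m(-\M)^j\one+(-\M)^{m+1}d.
\]
By \eqref{eq:four}, $\|\M^j\one\|_4\le2^j\nu^{1/4}$. By \eqref{eq:four} and
\eqref{eq:two}, $\|\M^{m+1}d\|_4\le2\|\M^md\|_2\le2K\rho^m\sqrt\nu$.
Consequently, we may take
\[
 \varepsilon(\nu)=4K^2\inf_{m\ge0}\bigl(2^{m+1}\nu^{-1/4}+2K\rho^m\bigr)^2.
\]
Letting first $\nu\to\infty$ and then $m\to\infty$ shows that this tends to
zero.
\end{proof}

We use the continuity theorem for moment generating functions
\cite[Theorem~3]{Curtiss} in the following form. If random variables $Y_m$
satisfy $\E e^{\tau Y_m}\to e^{\tau^2/2}$ for every real $\tau$, then $Y_m$
converges in distribution to a standard normal variable. In particular,
$\E e^{\ii\tau Y_m}\to e^{-\tau^2/2}$ for every real $\tau$.

\begin{proof}[Proof of Theorem~\ref{thm:curvature}]
Lemmas~\ref{lem:damping} and~\ref{lem:cumulant} give
$2c\nu\le\sigma^2\le K^2\nu$, so $\sigma\to\infty$. Put $Y=(X-k)/\sigma$ and
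fix a real $\tau$. By Taylor's formula,
\[
 \log\E e^{\tau Y}
 =\psi\Bigl(s+\frac\tau\sigma\Bigr)-\psi(s)-\frac\tau\sigma\psi'(s)
 =\frac{\tau^2}2+\frac{\tau^3\psi'''(\xi)}{6\sigma^3}
\]
for some $\xi$ with $|\xi-s|\le|\tau|/\sigma$. Since $e^\xi/\lambda\to1$, we
eventually have $e^\xi\le\Lambda$, and $ne^\xi\sim\nu$.
Lemma~\ref{lem:cumulant}, applied at activity $e^\xi$, gives
$\psi'''(\xi)=o(\nu^{3/2})=o(\sigma^3)$. The continuity theorem now shows
that $\chi(\tau):=\E e^{\ii\tau Y}\to e^{-\tau^2/2}$ for every $\tau$.

Apply the inversion formula
$p_j=\frac1{2\pi}\int_{-\pi}^{\pi}\E e^{\ii\theta(X-j)}\,\mathrm d\theta$ at
$j=k-1,k,k+1$, and substitute $\theta=\tau/\sigma$. The result is
\[
 \sigma^3(2p_k-p_{k-1}-p_{k+1})
 =\frac1{2\pi}\int_{-\pi\sigma}^{\pi\sigma}
   2\sigma^2\bigl(1-\cos(\tau/\sigma)\bigr)\chi(\tau)\,\mathrm d\tau.
\]
The integrand tends pointwise to $\tau^2e^{-\tau^2/2}$. By
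Lemma~\ref{lem:damping}, its modulus on the interval of integration is at
most $\tau^2e^{-c\nu\tau^2/\sigma^2}\le\tau^2e^{-c\tau^2/K^2}$. Dominated
convergence gives the limit
$\frac1{2\pi}\int_{\mathbb R}\tau^2e^{-\tau^2/2}\,\mathrm d\tau=1/\sqrt{2\pi}$.

Thus, eventually, $p_k>(p_{k-1}+p_{k+1})/2\ge\sqrt{p_{k-1}p_{k+1}}$. This
proves the last assertion, because
$p_k^2-p_{k-1}p_{k+1}=\lambda^{2k}\Delta_k(F)/Z_F(\lambda)^2$.
\end{proof}

\section{The prefix and its barrier consequences}\label{sec:completion}
\begin{proof}[Proof of Theorem~\ref{thm:prefix}]
Suppose that no such $N$ exists. Then there is a sequence of forests $F$ with
$n\to\infty$ and of ranks $1\le k\le\alpha(F)\log2$ with $\Delta_k(F)\le0$.
After passing to a subsequence, either $k$ is constant or $k\to\infty$.

Suppose $k$ is constant. A forest has fewer than $n$ edges, so for fixed $j$
only $O(n^{j-1})$ of its $j$-element vertex sets contain an edge. Hence
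$i_j\sim n^j/j!$, and
\[
 \frac{i_k^2}{i_{k-1}i_{k+1}}\longrightarrow\frac{k+1}k>1,
\]
a contradiction.

Suppose $k\to\infty$. The mean $\eta_F(\lambda)$ is continuous in $\lambda$.
By Lemma~\ref{lem:mean}, it tends to zero as $\lambda\to0$ and is at least
$k$ at $\lambda=7$. Choose $0<\lambda\le7$ with $\eta_F(\lambda)=k$. The same
lemma gives $\nu\ge k\to\infty$. By Theorem~\ref{thm:curvature},
$\Delta_k(F)>0$ eventually, again a contradiction.
\end{proof}

The last step follows \cite[Section~4]{Levit}. It uses the decreasing tail of
Levit and Mandrescu \cite{LM}, whose counting proof we include.

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
Take $N$ from Theorem~\ref{thm:prefix}. If $A$ is an independent $k$-set,
then $F-N[A]$ is bipartite with independence number at most $\alpha-k$, so it
has at most $2(\alpha-k)$ vertices. Counting one-vertex extensions gives
\[
 (k+1)i_{k+1}\le2(\alpha-k)i_k.
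\]
At an ascent $k\ge1$, we therefore have $k+1<2(\alpha-k)$. Thus
$k<2\alpha/3<\alpha\log2$, and Theorem~\ref{thm:prefix} gives
$\Delta_k(F)>0$.

Now let $0<t\le1$ and $a_k=t^ki_k$. An ascent $k\ge1$ of $(a_k)$ is also an
ascent of $(i_k)$, so
\[
 a_k^2-a_{k-1}a_{k+1}=t^{2k}\Delta_k(F)>0.
\]
This is strict barrier log-concavity. It also gives
$a_k/a_{k-1}>a_{k+1}/a_k>1$, so $k-1$ is an ascent as well. The ascents of
$(a_k)$ therefore form an initial segment, and the sequence is unimodal.
\end{proof}

\section{Conclusion and open problems}\label{sec:conclusion}
A single third-cumulant estimate covers all large ranks through
$\alpha\log2$. The applications in \cite{Levit} to well-covered forests and
to palindromic independence polynomials can now be based on
Theorems~\ref{thm:barrier} and~\ref{thm:prefix} without change. Levit has
since proved the well-covered statement at every order by another method
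\cite{LevitCorona}.

As in \cite[Theorem~1.1]{Levit}, no numerical value of $N$ is asserted. We do
not recover the explicit error bound of \cite[Theorem~3.1]{Levit}, or the
normal limit up to activity $12$ in \cite{FLNYZ}; the barrier theorem needs
neither. The argument is asymptotic and does not decide Levit's conjecture
that the barrier property holds for forests of all orders. We have also not
optimized the endpoint of the prefix.

\begin{problem}[Length of the prefix]
Determine the supremum of the numbers $\beta<1$ such that every sufficiently
large forest satisfies $\Delta_k(F)>0$ for $1\le k\le\beta\alpha(F)$.
\end{problem}

\end{document}
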